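\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\bz}{{\bf z}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\bze}{{\bm\zeta}}
\newcommand{\MM}{{\cal M}}
\newcommand{\HH}{{\cal H}}
\newcommand{\OO}{{\cal O}}
\newcommand{\T}{{\cal T}}
\newcommand{\TT}{\mathtt{T}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large On the series expansions for the empirical measure\\[1mm] of a hard-sphere system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract.} We prove that the empirical marginals of a finite system of hard spheres satisfy the BBGKY expansion for every initial configuration, and we identify all the cancellations which reduce the expansion to the real trajectory. Alternating bounds and an expansion for arbitrary probability measures follow. For the Boltzmann-Enskog equation, we show that the series with a small fixed separation of collision times sums exactly to the empirical measure, in the absence of multiple collisions. If the separation is removed term by term, the series diverges on an open set of data for each $N\ge3$, and with probability tending to one in the Boltzmann-Grad limit.

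\vspace{1cm}

\section{Introduction}\label{sec:intro}

Hard spheres are the simplest mechanical model from which kinetic equations can be derived, and the derivations rest on expansions over collision trees. This paper is concerned with what such expansions say about a single trajectory. Consider $N$ identical spheres of diameter $\e$ in $\R^3$ (the H-S system), and let $z_i(t)=(x_i(t),v_i(t))$ be the position and velocity of particle $i$ at time $t$. The {\em empirical measure} is
\begin{equation}\label{emp}
\mu_N(t)=\frac1N\sum_{i=1}^N\delta_{z_i(t)}\;.
\end{equation}

The marginals of an absolutely continuous distribution evolve according to the BBGKY expansion, which was used by Lanford \cite{La75} and justified in \cite{Sp85,IP87,Si14}. Pulvirenti and Simonella \cite[Theorem 1]{PS15} proved that the expansion also holds for the empirical marginals of one configuration, provided that this belongs to a set $\MM_N^\star$ of full measure. The condition is that neither the configuration nor any of its subconfigurations, evolved on its own, ever produces multiple, simultaneous or grazing collisions. Their proof handles one collision at a time and concludes by a semigroup property. As they observe in \cite[Remark 2]{PS15}, it does not determine how the virtual trajectories of the expansion compensate each other over a long interval. Some of these compensations appear in \cite{Si14}.

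Is an exceptional set needed at all, and which terms cancel? Theorem \ref{thm:main} answers both questions. We continue the dynamics through a multiple collision by performing binary reflections in a fixed order, and we prove the expansion for {\em every} configuration and every time. For each choice of the observed particles exactly one term survives, namely their backward cluster in the sense of \cite{APST15}. All other terms are matched in pairs of opposite sign, by an explicit rule. It follows that truncations of the expansion give alternately upper and lower bounds. We also determine when the expansion holds in its usual form, with strictly ordered creation times. For a trajectory without multiple collisions, this is the case if and only if its own collision times are distinct. The order of the reflections then plays no role, and nothing is required of subconfigurations or of grazing contacts.

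The second problem raised in \cite{PS15} concerns the Boltzmann-Enskog equation
\begin{align}\label{EE}
(\partial_t+v\cdot\nabla_x)f(x,v)=\lambda^{-1}\int_{\R^3\times S^2}&dv_*\,d\om\,[(v-v_*)\cdot\om]_+\\
&\times\big\{f(x,v')f(x-\e\om,v_*')-f(x,v)f(x+\e\om,v_*)\big\}\;,\nonumber
\end{align}
where primes denote elastic reflection with normal $\om$. Bogolyubov \cite{Bog75} noticed that \eqref{emp} formally solves \eqref{EE} when $\lambda^{-1}=N\e^2$, and Trushechkin \cite{Tru14} justified this by regularizing the Dirac masses. The series solution with datum $\mu_N(0)$ was found in \cite{PS15} to be ambiguous, because copies of one particle can be created at the same instant. Pulvirenti, Simonella and Trushechkin \cite{PST18} removed the ambiguity. They use partially ordered trees, separate the creations on a branch by a time $\eta$, and let $\eta\to0$ in each term. Their main result states that the resulting series, of the form $\sum_n\lim_{\eta\to0}$, represents $\mu_N(t)$. The proof again composes short time intervals by a semigroup property.

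We show that this statement cannot be understood as convergence of the sum over $n$. Already for three spheres undergoing two collisions, the terms can grow exponentially, on an open set of data. Moreover divergence is typical: in the Boltzmann-Grad limit it occurs at any fixed $t>0$ with probability $1-O(\e)$ (Theorem \ref{thm:div}). The cause is an accumulation of virtual collisions, analogous to the inelastic collapse of three particles \cite{ZK96,DV24}. The opposite order $\lim_{\eta\to0}\sum_n$ gives the right answer. For $\eta>0$ the series is a finite sum, and for small $\eta$ it equals $\mu_N(t)$ along any trajectory without multiple collisions (Theorem \ref{thm:sep}).

\smallskip

Section \ref{sec:hs} defines the dynamics and the two expansions. Section \ref{sec:MS} contains the result on the H-S hierarchy, followed by the results on the Enskog series.

\section{Hierarchies}\label{sec:hs}

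In Section \ref{sec:pre} we define the flow on the whole phase space. In Section \ref{sec:weak} we recall the weak form of the BBGKY expansion from \cite{PS15}. Section \ref{sec:tree} describes the trees of the Enskog series.

\subsection{Preliminary results}\label{sec:pre}

The phase space is
$$
\MM_N=\big\{\bz_N\in\R^{6N}\ \big|\ |x_i-x_k|\ge\e\ \text{ for } i\ne k\big\}\;.
$$
We write $\bz_K$ for the subconfiguration with labels in $K$. A pair $\{i,k\}$ is {\em incoming} if $\om=(x_i-x_k)/\e$ is a unit vector and $w=-(v_i-v_k)\cdot\om>0$. A {\em collision} is the reflection of an incoming pair,
\begin{equation}\label{coll}
v_i'=v_i+w\,\om\;,\qquad v_k'=v_k-w\,\om\;.
\end{equation}
It is {\em multiple} if one of the two spheres touches a third one. A grazing contact ($w=0$) changes nothing and is not counted as a collision.

The flow is defined as follows. As long as no pair is incoming, the particles move freely. If there are incoming pairs, we reflect the one whose contact point $(x_i+x_k)/2$ comes first in lexicographic order, and we inspect the configuration again without advancing time. Different pairs have different contact points, so this {\em priority rule} is unambiguous and does not depend on the labels. We denote by $\bz_N(t)=\TT_N(t)\bz_N$ the configuration at time $t$, after the collisions at times in $[0,t)$. In the absence of multiple collisions this is the usual H-S flow \cite{Ale75}.

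\begin{prop}\label{prop:flow}
For every $\bz_N\in\MM_N$, finitely many collisions occur in each bounded time interval. Hence $\TT_N(t)$ is a Borel map defined on all of $\MM_N$.
\end{prop}

Results of this kind go back to \cite{Vas79,Ill89}; see \cite{ABD21} for repeated reflections at a single instant. We include a proof which covers our convention.

Suppose that infinitely many collisions occur, at times $\tau_1\le\tau_2\le\cdots$ with finite limit $\tau_*$. Let $X,V\in\R^{3N}$ collect the positions and the velocities. Let $V_q$ be the value of $V$ after collision $q$, and $w_q$ the corresponding value of $w$. Since $|V|$ is constant, $X$ has a limit at $\tau_*$ and $X\cdot V$ is bounded. The latter quantity increases in free motion and jumps by $\e w_q$ at collision $q$. Therefore $\sum_qw_q<\infty$, and $V_q$ has a limit $V_*$.

Take a pair $\{i,k\}$ which collides infinitely often. Put $y=x_i-x_k$, and let $u_*$ be the limit of $v_i-v_k$. From $w_q\to0$ we get $y(\tau_*)\cdot u_*=0$, and so for large $q$
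$$
y(\tau_q)\cdot u_*=-\int_{\tau_q}^{\tau_*}(v_i(s)-v_k(s))\cdot u_*\,ds\le0\;.
$$
By \eqref{coll}, this gives $(V_q-V_{q-1})\cdot V_*\le0$ for all large $q$. Since $|V_q|=|V_*|$, the sequence $|V_q-V_*|$ is eventually nondecreasing. It tends to zero, so $V_q=V_*$ for large $q$. This contradicts $w_q>0$. Finally, each step of the construction is a Borel operation, and the proposition is proved.

\subsection{Weak formulation of the BBGKY expansion}\label{sec:weak}

Fix $t>0$. A {\em run} starts from a given time and configuration, and follows the flow up to time $t$ with one modification. Whenever a pair is about to be reflected, one of the following options is chosen:
\begin{itemize}
\item the pair is reflected and both particles stay ({\em recollision});
\item the pair is reflected and one of the two particles is then removed ({\em $+$ removal});
\item one of the two particles is removed and there is no reflection ({\em $-$ removal}).
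\end{itemize}
All three events are called collisions of the run. Read backwards in time, the removals are the creations of the usual collision trees. For a run $h$, we denote by $d(h)$ the number of $-$ removals, and by $\bze^h(t)$ the final configuration of the surviving particles. There are finitely many runs from a given configuration, by Proposition \ref{prop:flow} and induction on the number of particles.

A tree $\G(j,n)$ is a sequence $k_1,\dots,k_n$ with $1\le k_r\le j+r-1$. Given also $\bs_n\in\{+,-\}^n$, let ${\cal F}_{\G,\bs_n}(\bze_{j+n})$ be the set of runs starting from $\bze_{j+n}$ at time zero with the following removals, and no others: particles $j+n,\dots,j+1$ are removed in this order, and $j+r$ is removed with sign $\sigma_r$ in a collision with $k_r$.

Let $W_0$ be a symmetric probability measure on $\MM_N$. Let $f_{0,j}$ be its marginals, and $f_j(t)$ those of its image under $\TT_N(t)$. The {\em BBGKY expansion} is the identity
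\begin{equation}\label{BBGKY}
\int\phi\,df_j(t)=\sum_{n=0}^{N-j}\frac{(N-j)!}{(N-j-n)!}\sum_{\G(j,n)}\sum_{\bs_n}\prod_{r=1}^n\sigma_r\int df_{0,j+n}(\bze_{j+n})\sum_{h\in{\cal F}_{\G,\bs_n}(\bze_{j+n})}\phi(\bze^h(t))\;.
\end{equation}
This is the weak formulation of \cite[Section 2.3]{PS15}, where the runs are called interacting forward flows. It arises from Lanford's series by taking the configuration at time zero as integration variable.

We call a run {\em strictly ordered} if its removals occur at distinct times. We call it {\em regular} if all its collisions occur at distinct times and none is multiple. Regular runs make no use of the priority rule. These restrictions are immaterial for absolutely continuous $W_0$, but not for Dirac masses.

\subsection{Tree expansion for the Enskog equation}\label{sec:tree}

We identify $z=(x_z,v_z)\in\R^6$ with the {\em line} $x_z(s)=x_z+sv_z$, and we write $z[s]=(x_z(s),v_z)$. Two lines $z,z_*$ {\em meet} at time $\tau=\tau(z,z_*)$ if $z[\tau],z_*[\tau]$ form an incoming pair. In that case $z'=z'(z,z_*)$ is the line followed by the first particle after the reflection. The squared distance between two lines is convex in time. Hence they meet at most once, and they cannot meet after a time at which their distance is at most $\e$ or has nonnegative derivative.

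Put $F(s,z)=f(z[s],s)$ and $\kappa=\lambda^{-1}\e^{-2}$. The change of variables $dx_*=\e^2|(v-v_*)\cdot\om|\,d\om\,d\tau$ turns \eqref{EE} into
\begin{equation}\label{mild}
\int\psi\,F(t)\,dz=\int\psi\,F(0)\,dz+\kappa\iint_{0\le\tau<t}[\psi(z')-\psi(z)]\,F(\tau,z)F(\tau,z_*)\,dz\,dz_*\;.
\end{equation}
Iteration of \eqref{mild} produces binary trees, defined recursively as follows.
\begin{itemize}
\item A line $z$ is a tree with no nodes (a {\em leaf}). Its {\em output} is $z$ and its {\em time} is $-\infty$.
\item Let the outputs $z,z_*$ of two trees $\T,\T_*$ meet at a time $\tau\ge0$ strictly larger than the times of both. Then $(\T,\T_*,\pm)$ is a tree with one new node and with time $\tau$. Its output is $z'$ for the sign $+$, and $z$ for the sign $-$.
\end{itemize}
The sign ${\rm sgn}\,\T$ is the product of the signs of the nodes, and the output is denoted by $z_\T$. A tree is {\em $\eta$-separated} if the time of each node exceeds the times of its two subtrees by more than $\eta$. The $n$-th term of the series is $\kappa^n$ times the signed sum over trees with $n$ nodes, each of the $n+1$ leaves being integrated against the initial datum.

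For the datum $\mu_N(0)$ and $\kappa=N$, this term and its separated version are
\begin{equation}\label{nu}
\nu_n(t)=\frac1N\sum_{\T}{\rm sgn}\,\T\ \delta_{z_\T[t]}\;,\qquad
\nu^\eta_n(t)=\frac1N\sum_{\T\ \eta\text{-separated}}{\rm sgn}\,\T\ \delta_{z_\T[t]}\;.
\end{equation}
The sums run over the trees with $n$ nodes, time less than $t$, and leaves in $\{z_1,\dots,z_N\}$. Leaves may be repeated; these are the contractions of \cite{PS15}. Regarding $\T$ as the progenitor and $\T_*$ as the created branch at each node, one recovers the partially ordered trees of \cite{PST18}. Clearly $\nu_n=\lim_{\eta\to0}\nu_n^\eta$, and $\sum_n\nu_n(t)$ is the regularized series of that paper.\footnote{Admitting grazing contacts as nodes would not change $\nu_n$, because the two signs of such a node give the same output.}

\section{Microscopic solutions to the H-S hierarchy}\label{sec:MS}

Fix any $\bz_N\in\MM_N$ and $t>0$. The {\em empirical marginals} are
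\begin{equation}\label{marg}
\D_j(t)=\frac{(N-j)!}{N!}\sum_J\delta_{\bz_J(t)}\;,
\end{equation}
where $J$ runs over the ordered $j$-tuples of distinct labels and $\bz_J(t)$ is extracted from $\TT_N(t)\bz_N$. In particular $\D_1(t)=\mu_N(t)$.

A {\em history} with roots $J$ is a run which starts at time zero from some subconfiguration $\bz_K$, and whose survivors are exactly the particles of $J$. Let $\HH(J)$ be the set of these histories. We insert $f_{0,j+n}=\D_{j+n}(0)$ in the right hand side of \eqref{BBGKY}. A history determines its tree, its signs and the ordering of $K\setminus J$, which is the reverse of the order of removal. Each history therefore occurs once, and the right hand side equals
\begin{equation}\label{hist}
\frac{(N-j)!}{N!}\sum_J\ \sum_{h\in\HH(J)}(-1)^{d(h)}\phi(\bze^h(t))\;.
\end{equation}
We shall prove that, for each $J$ separately,
\begin{equation}\label{key}
\sum_{h\in\HH(J)}(-1)^{d(h)}\phi(\bze^h(t))=\phi(\bz_J(t))\;.
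\end{equation}

Let $e_1,\dots,e_S$ be the pairs which collide along the real trajectory, in the order in which they are reflected, and let $\tau_1\le\dots\le\tau_S<t$ be the collision times. A state consists of a time and a configuration. Let $Z^{q,-}$ and $Z^q$ be the real states just before and just after collision $q$, and let $Z^0$ be the initial state. For every set of labels $K$ we have two properties.
\begin{description}
\item[Property 1] A run from $Z^{q-1}_K$ reaches $Z^{q,-}_K$ without collisions. A run from $Z^S_K$ has no collisions.
\item[Property 2] If $e_q\subset K$, the first collision of a run from $Z^{q,-}_K$ is that of $e_q$.
\end{description}
The first holds because a subsystem has no incoming pair while the whole system has none. The second holds because $e_q$ has priority among all incoming pairs, hence also among those contained in $K$.

Let $\HH_q$ be the set of all runs with survivors $J$ which start from $Z^q_K$, for some $K$. Then $\HH_0=\HH(J)$. By Property 1, $\HH_S$ has a single element: the free motion of $K=J$, which ends at $\bz_J(t)$. By Properties 1 and 2, $\HH_{q-1}$ is the disjoint union of five classes:
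\begin{itemize}
\item[(i)] $K\cap e_q=\emptyset$;
\item[(ii)] $e_q\subset K$, and the first collision is a recollision;
\item[(iii)] $e_q\subset K$, and the first collision is a $+$ removal;
\item[(iv)] $e_q\subset K$, and the first collision is a $-$ removal;
\item[(v)] $K$ contains exactly one particle of $e_q$.
\end{itemize}
From each run, delete the free motion up to $Z^{q,-}_K$. In classes (ii)--(iv), delete the first collision as well. Let $K'$ be the set of particles then present.

In classes (i)--(iii), what remains is an arbitrary run from $Z^q_{K'}$ with survivors $J$, where $|K'\cap e_q|$ equals $0$, $2$, $1$ respectively. The deleted part is determined by $K'$. In particular, in class (iii) the removed particle is the element of $e_q\setminus K'$. We thus have a bijection
\begin{equation}\label{bij1}
\text{(i)}\cup\text{(ii)}\cup\text{(iii)}\ \longleftrightarrow\ \HH_q
\end{equation}
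which preserves $d$ and the final configuration.

In each of the classes (iv) and (v), what remains is an arbitrary run from $Z^{q,-}_{K'}$ with survivors $J$, where $|K'\cap e_q|=1$. Again $K'$ determines the deleted part. This gives a bijection
\begin{equation}\label{bij2}
\text{(iv)}\ \longleftrightarrow\ \text{(v)}
\end{equation}
which preserves the final configuration and lowers $d$ by one.

Now take a history and apply \eqref{bij1} for $q=1,2,\dots$ as long as possible. Exactly one history $h_*$ arrives in $\HH_S$. It has $d(h_*)=0$ and ends at $\bz_J(t)$. Any other history falls in class (iv) or (v) at some step $q$. We then apply \eqref{bij2}, and return to $\HH_0$ by the inverses of \eqref{bij1}. The result is a second history, and we say that the two are {\em matched at step $q$}. Matched histories have the same final configuration and opposite signs. This proves \eqref{key}.

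The matching gives more. For $D\ge0$, let $\D_j^{D}(t)$ be the signed measure defined by keeping in \eqref{hist} only the histories with $d(h)\le D$. These are the terms of \eqref{BBGKY} with at most $D$ negative signs. The history $h_*$ is always kept. A matched pair contributes only if its two values of $d$ are $D$ and $D+1$, and it then contributes with the sign $(-1)^D$. Hence
\begin{equation}\label{bonf}
(-1)^D\big(\D_j^{D}(t)-\D_j(t)\big)\ge0\;.
\end{equation}

\smallskip

We next ask whether the sum can be restricted to regular or to strictly ordered histories. Assume that the real trajectory has no multiple collisions. Then the incoming pairs at any instant are disjoint, each of them is reflected once, and no other collision occurs at that instant.

Consider two histories matched at step $q$, and suppose that $\tau_1<\dots<\tau_q<\tau_{q+1}$, with $\tau_{S+1}=t$. Each of them consists of an initial part followed by a common run $h_0$ from $Z^{q,-}_{K'}$. In the initial parts the particles occupy their real positions, and the collisions form a subsequence of $e_1,\dots,e_q$. The only incoming pair of $Z^{q,-}$ is $e_q$, and $e_q\not\subset K'$, so $h_0$ has no collision at time $\tau_q$. Therefore each of the two histories is regular if and only if $h_0$ is, and the same is true of strict ordering. If all the $\tau_q$ are distinct, then $h_*$ is regular, and \eqref{key} survives either restriction.

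Suppose instead that $\tau=\tau_p=\tau_{p+1}$, with $p$ minimal. Take $j=2$ and $t$ slightly larger than $\tau$. We compute the contribution of the histories which are not strictly ordered. Those matched at steps $q<p$ cancel, by the previous paragraph. The others correspond, through \eqref{bij1}, to the runs from the states $Z^{p,-}_K$ which are not strictly ordered. If $t-\tau$ is small, the runs from these states have collisions only at time $\tau$. Two removals are then possible only if the roots $i,k$ belong to two different colliding pairs, and $K$ is the union of these pairs. The four choices of signs add up to
$$
\big(\delta_{z_i(t)}-\delta_{\tilde z_i(t)}\big)\otimes\big(\delta_{z_k(t)}-\delta_{\tilde z_k(t)}\big)\ne0\;,
$$
where $\tilde z$ is the motion which ignores the collision at time $\tau$. For small $t-\tau$, different $(i,k)$ give measures with disjoint supports. So the expansion restricted to strictly ordered runs is false at time $t$.

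We summarize these results.

\begin{thm}\label{thm:main}
Let $\bz_N$ be any point of $\MM_N$.
\begin{itemize}
\item[(a)] For all $t>0$, $1\le j\le N$ and $\phi:\R^{6j}\to\R$, the empirical marginals \eqref{marg} satisfy the BBGKY expansion \eqref{BBGKY}. For each choice of the roots, one history $h_*$ yields the real configuration, and all the others cancel in pairs according to \eqref{bij1}--\eqref{bij2}.
\item[(b)] The terms with at most $D$ negative signs add up to an upper bound for the measure $\D_j(t)$ if $D$ is even, and to a lower bound if $D$ is odd.
\item[(c)] Suppose that the trajectory of $\bz_N$ has no multiple collisions in $[0,T)$. The expansion restricted to strictly ordered runs holds for all $j$ and all $t\le T$ if and only if the collision times of this trajectory in $[0,T)$ are distinct. In that case the expansion also holds when restricted to regular runs.
\end{itemize}
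\end{thm}

\noindent{\bf Remark 1\ \ } The inverse of \eqref{bij1} goes backwards through the real collisions, and adds a particle with sign $+$ whenever it hits one already present. Thus $h_*$ is the backward cluster of $J$. The matching can be described in the same terms. Find the first real collision through which some particle $a$ of the history continues undeflected. Its partner $b$ is either absent, or removed there with sign $-$. Exchange these two alternatives, keep the later motion, and replace the earlier motion by the backward cluster of the particles present. Since $b$ brings its whole past with it, matched histories may have very different numbers of particles.

\smallskip

\noindent{\bf Remark 2\ \ } Suppose in (c) that the collision times are distinct and that the real trajectory has no grazing contacts. Then such contacts can occur only in the common part $h_0$ of two matched histories, so the runs containing them may be discarded too. In particular, the assumption on subconfigurations in \cite[Theorem 1]{PS15} can be dropped, without extending the dynamics through any singularity.

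\smallskip

Since Theorem \ref{thm:main} has no exceptional set, it can be integrated against any initial measure. For bounded Borel $\phi$, let
$$
\Phi_n(\bze_{j+n})=\sum_h(-1)^{d(h)}\phi(\bze^h(t))\;,
$$
where $h$ ranges over the runs from $\bze_{j+n}$ at time zero with survivors $1,\dots,j$. Thus $\Phi_n/n!$ is the integrand of \eqref{BBGKY}, summed over trees and signs and symmetrized in the last $n$ particles.

\begin{cor}\label{cor}
One has $|\Phi_n|\le2^n\|\phi\|_\infty$ on all of $\MM_{j+n}$. For every symmetric Borel probability measure $W_0$ on $\MM_N$ and every $t>0$,
\begin{equation}\label{allW}
\int\phi\,df_j(t)=\sum_{n=0}^{N-j}\binom{N-j}{n}\int\Phi_n\,df_{0,j+n}\;.
\end{equation}
If the number of runs is integrable with respect to each $f_{0,j+n}$, the trees can be integrated separately and \eqref{BBGKY} holds as written.
\end{cor}

For the proof, let $J=(1,\dots,j)$, and for $K\supset J$ let $\phi_K$ be the value of $\phi$ on the particles $J$ of $\TT_{|K|}(t)\bz_K$. Identity \eqref{key} for the system $\bz_K$ reads
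\begin{equation}\label{mob}
\phi_K=\sum_{J\subset I\subset K}\Phi_{|I|-j}(\bz_I)\;.
\end{equation}
M\"obius inversion gives $\Phi_{|I|-j}(\bz_I)=\sum_{J\subset K\subset I}(-1)^{|I\setminus K|}\phi_K$. This is a pointwise form of the cumulant representation known for $L^1$ data (see \cite{GG23}), and it shows that $\Phi_n$ is Borel and bounded as stated. Integrating \eqref{mob} with $K=\{1,\dots,N\}$ and using the symmetry of $W_0$, we obtain \eqref{allW}. The last assertion follows by linearity of the integral.

\subsection{Microscopic series solution to the Enskog equation}\label{sec:sep}

From now on $\lambda^{-1}=N\e^2$. We first keep $\eta>0$ fixed. An $\eta$-separated tree with time less than $t$ has height at most $1+t/\eta$. Hence $\sum_n\nu^\eta_n(t)$ is a finite sum, and its terms can be rearranged freely.

For $s\le t$, let $G^\eta(s)=\sum{\rm sgn}\,\T\,\delta_{z_\T}$, summed over all $\eta$-separated trees with time less than $s$ and leaves in $\{z_1,\dots,z_N\}$. Splitting each tree at its last node, we find
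\begin{equation}\label{delay}
G^\eta(s)=\sum_{i=1}^N\delta_{z_i}+\sum_{z,z_*:\ 0\le\tau<s}G^\eta(\tau-\eta,\{z\})\,G^\eta(\tau-\eta,\{z_*\})\,(\delta_{z'}-\delta_z)\;,
\end{equation}
where $\tau=\tau(z,z_*)$. This equation has only one solution. Indeed it fixes $G^\eta(s)$ for $s\le0$, and the values for $s\le k\eta$ determine those for $s\le(k+1)\eta$.

Assume that the real trajectory has no multiple collisions in $[0,t)$. Let $\ell_i(s)$ be the line with $\ell_i(s)[s]=z_i(s)$, with $\ell_i(s)=z_i$ for $s\le0$, and put $G(s)=\sum_i\delta_{\ell_i(s)}$. Only finitely many lines occur for $s\le t$. Their meeting times form a finite set $\Theta$, which contains the real collision times. Let $\eta_0>0$ be smaller than all gaps of $\Theta$, and let $\eta<\eta_0$.

We substitute $G$ in the right hand side of \eqref{delay}. Only times $\tau\in\Theta$ contribute. For these, no collision occurs in $[\tau-\eta,\tau)$, so that $G(\tau-\eta)=G(\tau)$. The terms with a given $\tau$ therefore correspond to the incoming pairs of $\bz_N(\tau)$, each taken in both orders. These pairs are disjoint and are exactly the ones reflected at time $\tau$. Hence the terms add up to the jump $G(\tau+)-G(\tau)$. It follows that $G$ solves \eqref{delay}, and so $G^\eta=G$. We have obtained the following.

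\begin{thm}\label{thm:sep}
Suppose that the trajectory of $\bz_N\in\MM_N$ has no multiple collisions in $[0,t)$. Then there is $\eta_0>0$ such that
$$
\mu_N(t)=\sum_{n\ge0}\nu_n^\eta(t)\qquad\text{for all }0<\eta<\eta_0\;,
$$
and the sum contains finitely many trees.
\end{thm}

\noindent{\bf Remark 3\ \ } Simultaneous collisions and grazing contacts are allowed here. The remaining hypothesis cannot be dropped. If the first event is that two spheres hit a third one together, \eqref{delay} gives the weight $-1$ to the free continuation of the third. Note also that, for a datum whose series converges absolutely tree by tree, $\lim_{\eta\to0}\sum_n$ gives the ordinary sum, by dominated convergence.

\subsection{Divergence of the Enskog series}\label{sec:div}

We turn to the series $\sum_n\nu_n(t)$. For $N=2$ it stops at $n=1$: at the meeting time, the two incoming and the two outgoing lines are at mutual distances at most $\e$, so they cannot meet later. Three particles behave differently. A virtual particle can bounce infinitely often between the free lines of the other two. As these lines do not recoil, each bounce leaves it with zero normal relative velocity, as in a completely inelastic collision. The construction below is a version of the collapse mechanism of Zhou and Kadanoff \cite{ZK96,DV24}.

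\medskip
\noindent{\bf An open set of collapsing triples.} Let $\e=1$ and $\om_a=(\frac{\sqrt3}2,\frac12,0)$, $\om_c=(-\frac{\sqrt3}2,\frac12,0)$, so that $\om_a\cdot\om_c=-\frac12$. Consider the lines
$$
\bar a=\big(\om_a,(-\tfrac12,\tfrac{\sqrt3}2,0)\big)\;,\qquad\bar b=(0,0)\;,\qquad\bar c=\big(\om_c,(\tfrac12,\tfrac{\sqrt3}2,0)\big)\;.
$$
Both $\bar a$ and $\bar c$ graze $\bar b$ at time zero, and they meet each other at time $\theta_*=\sqrt3-1$.

Let $(a,b_0,c)$ be a nearby triple. Put $P_k=a$ for odd $k$ and $P_k=c$ for even $k$. If $b_{k-1}$ meets $P_k$ at a time $\theta_k$, we call $b_k$ and $p_k$ the respective outgoing lines. Their velocities are
$$
v_{b_k}=v_{b_{k-1}}-w_k\om_k\;,\qquad v_{p_k}=v_{P_k}+w_k\om_k\;,
$$
where $\om_k=(x_{P_k}-x_{b_{k-1}})(\theta_k)$ and $w_k=(v_{b_{k-1}}-v_{P_k})\cdot\om_k>0$. The relation to the other line is described by
$$
y_k=(x_{P_{k+1}}-x_{b_{k-1}})(\theta_k)\;,\qquad g_k=|y_k|^2-1\;,\qquad r_k=y_k\cdot(v_{P_{k+1}}-v_{b_{k-1}})\;.
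$$
With $\gamma=10^{-2}$, consider the condition
\begin{equation}\label{H}
0<r_k<\gamma w_k\;,\qquad0<g_k<\gamma^2w_k^2\;.
\end{equation}

Let $\rho$ be a sufficiently small absolute constant. We define $\OO$ as the set of triples at distance less than $\rho$ from $(\bar a,\bar b,\bar c)$ such that:
\begin{itemize}
\item $b_0$ meets $a$ at a time $\theta_1\in(0,\rho)$, and \eqref{H} holds for $k=1$;
\item at time zero, the distance between $b_0$ and $c$ exceeds $1$ and has positive derivative.
\end{itemize}
This set is open and contained in $\MM_3$. To see that it is not empty, take $a=\bar a$, move the initial position of $\bar c$ to $(1+\xi^3)\om_c$, and take $b_0=(0,\xi\om_a+\xi(\frac12-\xi)\om_c)$. Then $\theta_1=0$, and $w_1\sim\frac34\xi$, $r_1\sim\xi^2$, $g_1\sim2\xi^3$ as $\xi\downarrow0$. It suffices to fix a small $\xi$ and to delay the three lines by a small enough time.

We claim that, for a triple in $\OO$, all the $\theta_k$ exist, \eqref{H} holds for all $k$, and
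\begin{equation}\label{geom}
0.4\,w_k\le w_{k+1}\le0.6\,w_k\;,\qquad0<\theta_{k+1}-\theta_k\le w_k\;.
\end{equation}
Assume \eqref{H} for $k$, and \eqref{geom} for smaller indices. Since $w_1=O(\rho)$, summing the geometric bounds gives
\begin{equation}\label{close}
\theta_k=O(\rho)\;,\qquad b_k=\bar b+O(\rho)\;,\qquad p_k=P_k+O(\rho)\;,
\end{equation}
with constants independent of $k$. Hence $y_k\cdot\om_k=-\frac12+O(\rho)$, and both $U_k=|v_{P_{k+1}}-v_{b_k}|$ and $u_k=|v_{P_k}-v_{b_k}|$ are $1+O(\rho)$. We have
$$
|x_{P_{k+1}}-x_{b_k}|^2(\theta_k+s)=1+g_k-2\beta_ks+U_k^2s^2\;,\qquad\beta_k=-w_k\,y_k\cdot\om_k-r_k\;,
$$
and $0.45\,w_k\le\beta_k\le0.6\,w_k$. By \eqref{H}, $b_k$ meets $P_{k+1}$ at time $\theta_{k+1}=\theta_k+s_k$, with
$$
w_{k+1}=\sqrt{\beta_k^2-U_k^2g_k}\in[0.4\,w_k,0.6\,w_k]\;,\qquad0<s_k=\frac{g_k}{\beta_k+w_{k+1}}\le3\gamma^2w_{k+1}\;.
$$
This gives \eqref{geom}. Moreover $(v_{P_k}-v_{b_k})\cdot\om_k=0$, that is, $b_k$ grazes $P_k=P_{k+2}$ at time $\theta_k$. Therefore $g_{k+1}=u_k^2s_k^2$ and $r_{k+1}=u_k^2s_k$, and \eqref{H} holds for $k+1$. The claim is proved.

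In particular, each of $b_k$ and $p_k$ is the output of a tree with $k$ nodes and time $\theta_k=O(\rho)$. So infinitely many trees contribute to the series. We must still exclude that their signs make it converge, and we do so in two ways.

\medskip
\noindent{\bf Exponential growth of the terms.} Take $N=3$, a triple in $\OO$, and $t=\frac12$. We determine all the trees. Say that $b_k$ and $p_k$ are born at time $\theta_k$, for $k\ge1$, and that $a,b_0,c$ are born at $-\infty$. We show that if two of these lines meet at a time in $[0,\frac12)$ later than the birth of both, then they are $b_{k-1}$ and $P_k$ for some $k$.

By \eqref{close}, the lines form three groups, close to $\bar a$, $\bar b$ and $\bar c$. During $[0,\frac12]$, two lines of one group stay at distance less than $1$, and the first and third groups stay at distance greater than $1$. The line $b_i$ does not meet $P_i$, since it grazes $P_i$ if $i\ge1$ and recedes from it if $i=0$.

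It remains to consider $b_i$ and $p_l$. At time $s=\theta_{\max(i,l)}$, put $y=(x_{P_l}-x_{b_i})(s)$ and $u=v_{P_l}-v_{b_i}$. Half the derivative of the squared distance between $b_i$ and $p_l$ at time $s$ is
\begin{equation}\label{rec}
\big(y+(s-\theta_l)w_l\om_l\big)\cdot(u+w_l\om_l)=y\cdot u+w_l(1+O(\rho))\;.
\end{equation}
There are three cases.
\begin{itemize}
\item If $i-l$ is even, then $P_l=P_i$ and $y\cdot u\ge0$.
\item If $i-l$ is odd and $i>l$, then $y\cdot u=-\beta_i\ge-0.6\,w_l$.
\item If $i-l$ is odd and $i<l$, then $b_i$ has met $P_l$ at time $\theta_{i+1}\le s=\theta_l$. Hence $y\cdot u\ge0$ or $|y|\le1$. Here $|y|$ is also the distance between $b_i$ and $p_l$.
\end{itemize}
In every case \eqref{rec} is positive or the distance is at most $1$, so no later meeting is possible.

By induction on the number of nodes, every node of a tree with time less than $\frac12$ occurs at some $\theta_k$, and joins subtrees with outputs $b_{k-1}$ and $P_k$. The lines involved are all distinct. Indeed $b_i$ is identified by its meeting time $\theta_{i+1}$, and by \eqref{geom} the velocity of $p_k$ differs from that of every other line by at least $w_k/2$.

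Give a tree with $n$ nodes the weight ${\rm sgn}\,\T\,m^{n+1}$, where $m\in\mathbb C$. Let $B_{k-1}(m)$ and $A_k(m)$ be the total weights of the trees with time less than $\theta_k$ and with output $b_{k-1}$ and $P_k$ respectively. The nodes at time $\theta_k$ give the weight $B_{k-1}A_k$ to each of $b_k$ and $p_k$, and subtract it from $b_{k-1}$ and $P_k$. Hence
\begin{equation}\label{AB}
B_0=A_1=A_2=m\;,\qquad B_k=B_{k-1}A_k\;,\qquad A_{k+2}=A_k(1-B_{k-1})\;,
\end{equation}
and
\begin{equation}\label{Bk}
B_k(m)=N\sum_nm^{n+1}\,\nu_n(t)\big(\{p_k[t]\}\big)\;,\qquad k\ge1\;.
\end{equation}
The real trajectory has only the collisions at $\theta_1$ and $\theta_2$, after which the particles follow $p_1,b_2,p_2$. Accordingly, $B_k(1)=0$ for $k\ge3$.

At the imaginary unit $m=\mathrm i$, instead, \eqref{AB} gives
$$
(B_1,\dots,B_6)=(-1,\,-\mathrm i,\,1-\mathrm i,\,2+2\mathrm i,\,-4+4\mathrm i,\,8-8\mathrm i)\;,\quad A_7=4-2\mathrm i\;,\quad A_8=-10+8\mathrm i\;.
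$$
By continuity, $|B_6|,|A_7|,|A_8|\ge2$ at some $m_0$ with $|m_0|<1$. If $|B_{k-1}|,|A_k|,|A_{k+1}|\ge2$, then $|B_k|\ge2|B_{k-1}|$ and $|A_{k+2}|\ge|B_{k-1}|$. So these inequalities hold at $m_0$ for all $k\ge7$, and $|B_{k+2}|=|B_{k+1}A_{k+2}|\ge|B_{k-1}|^2$. We conclude that
\begin{equation}\label{dexp}
|B_{3l+6}(m_0)|\ge2^{2^l}\;,\qquad l\ge0\;.
\end{equation}

Fix $R\in(|m_0|,1)$, and suppose that $R^n\int\phi\,d\nu_n(t)$ is bounded in $n$ for every smooth $\phi$ supported in a fixed large ball. By the Banach-Steinhaus theorem, there are $C$ and $M$ such that $|\int\phi\,d\nu_n(t)|\le CR^{-n}\|\phi\|_{C^M}$ for all $n$ and all such $\phi$. Choose $\phi$ equal to $1$ at $p_k[t]$, supported within distance $w_k/4$ of that point, and with $\|\phi\|_{C^M}\le Cw_k^{-M}$. Then \eqref{Bk} and \eqref{geom} give $|B_k(m_0)|\le C(2.5)^{Mk}$, which contradicts \eqref{dexp}. Therefore, for some $\phi\in C_c^\infty(\R^6)$,
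\begin{equation}\label{expo}
\limsup_{n\to\infty}\Big|\int\phi\,d\nu_n(t)\Big|^{1/n}>1\;.
\end{equation}
The same holds for $N>3$, if the other particles are placed so far apart that they meet nothing before time $t$. Rescaling lengths and velocities gives arbitrary $\e$ and $t$.

\medskip
\noindent{\bf A criterion which is stable under adding particles.} For any configuration, let $L(n)$ be the number of distinct outputs of trees with at most $n$ nodes and time less than $t$. We call the configuration {\em explosive before $t$} if $L(n)/n\to\infty$. This property is preserved when $t$ is increased or particles are added.

Among the trees with a given output, those with fewest nodes have only $+$ signs. Indeed, a subtree $(\T,\T_*,-)$ can be replaced by $\T$ without changing the output or violating the order of times. Each output therefore carries a mass at least $1/N$ at the first order at which it occurs, and the total variations satisfy
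$$
\sum_{k\le n}\|\nu_k(t)\|\ge L(n)/N\;.
$$
For an explosive configuration, $\|\nu_n(t)\|$ is thus unbounded. By the uniform boundedness principle, there is a continuous $\phi$ vanishing at infinity such that
\begin{equation}\label{unb}
\sup_n\Big|\int\phi\,d\nu_n(t)\Big|=\infty\;.
\end{equation}

We check that every triple in $\OO$ is explosive before time $1$. For $k$ odd and $l$ even, $p_k$ meets $p_l$ at a time $\theta_*+O(\rho)$. So $z'(p_k,p_l)$ is the output of a tree with $k+l+1$ nodes. The velocity $V(z,z_*)$ of $z'(z,z_*)$ is smooth near $(\bar a,\bar c)$. At that point, variations $\dot v,\dot v_*$ of the two velocities produce the variation
$$
\dot V=\dot v_*^{\parallel}+\dot v^\perp+\theta_*(\dot v-\dot v_*)^\perp\;,
$$
where $\parallel$ and $\perp$ refer to the first coordinate axis. For $(\dot v,\dot v_*)=(\om_a,0)$ this equals $Y_a=(0,\frac{\sqrt3}2,0)$, and for $(0,\om_c)$ it equals $Y_c=(-\frac{\sqrt3}2,-\frac{\theta_*}2,0)$. Since $p_k=P_k+w_k(-\theta_k\om_k,\om_k)$ in $\R^6$, we get
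$$
V(p_k,p_l)-V(a,p_l)=w_k\big(Y_a+O(\rho)\big)\;,\qquad V(a,p_l)-V(a,c)=w_l\big(Y_c+O(\rho)\big)\;.
$$
Recall that $w_{k+2}\le0.36\,w_k$. By the first formula, for fixed $l$ the sequence $(V(p_k,p_l))_k$ has distinct terms. By the second, different $l$ give sequences with different limits. Using $Q$ values of $l$, we find $L(n)\ge Qn/2-C_Q$. As $Q$ is arbitrary, the triple is explosive.

\medskip
\noindent{\bf The Boltzmann-Grad limit.} Let $f_0$ be a continuous probability density on $\R^6$ with $f_0(x,v)\le Ce^{-|v|^2/C}$. Let $\bz_N$ have the law
\begin{equation}\label{law}
{\cal Z}_N^{-1}\,{\bf 1}_{\MM_N}\,f_0^{\otimes N}\,d\bz_N\;,\qquad N\e^2=\lambda^{-1}\;,
\end{equation}
with $\lambda$ fixed and $\e\to0$. For fixed $j$, the marginals equal $(1+O(\e))f_0^{\otimes j}$ on $\MM_j$, as is well known \cite{GSRT}. Indeed $1-CN\e^3\le{\cal Z}_{M+1}/{\cal Z}_M\le1$ for $M<N$, and the integral over the last $N-j$ particles lies between ${\cal Z}_{N-j}-CjN\e^3{\cal Z}_{N-j-1}$ and ${\cal Z}_{N-j}$.

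Fix $t>0$, and a product of balls centred at $x_0$ and $v_0$ on which $f_0$ is bounded below by a positive constant. Apply $(x,v)\mapsto(x,v_0+\xi v)$ to the three lines of the triples in $\OO$, with a small fixed $\xi>0$. The resulting bounded open set $\OO'$ consists of triples which are explosive before $1/\xi$. Their velocities lie in the chosen ball, and their relative velocities are bounded away from zero.

For $y\in\R^3$ and $s>0$, let $\OO_{y,s}$ be the image of $\OO'$ under
$$
(x,v)\mapsto(y+\e x-sv,\ v)\;,
$$
applied to each line. It has volume $\e^9|\OO'|$. For diameter $\e$, its triples are explosive before $s+\e/\xi$. Fix a small $t'<t$, and let $(y,s)$ range over the points of $\Lambda\e\,\mathbb Z^4$ with $|y-x_0|\le t'$ and $t'/2\le s\le t'$. A triple in $\OO_{y,s}$ determines $s$ up to $O(\e)$, through $x_a-x_b=-s(v_a-v_b)+O(\e)$, and then determines $y$ up to $O(\e)$. So these sets are disjoint if the constant $\Lambda$ is large. Their number is of order $\e^{-4}$.

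Let $\cal E$ be their union. For small $\e$, it is contained in $\MM_3$, its triples are explosive before $t$, and $f_0^{\otimes3}$ is bounded below on it. Hence
$$
\pi:=\int_{\cal E}f_0^{\otimes3}\ge C^{-1}\e^5\;,\qquad N^3\pi\ge C^{-1}\e^{-1}\;.
$$

Let $X$ be the number of ordered triples of particles which belong to $\cal E$. Then $\mathbb EX=(1+O(\e))N^3\pi$. Given one member of a triple in $\cal E$, each other member has bounded velocity and comes within distance $C\e$ of it during $[0,t]$. This confines it to a set of $f_0$-measure at most $C\e^2$. Separating disjoint pairs of triples from those which share $3-r$ particles, we get
$$
\mathbb EX^2\le(1+O(\e))(N^3\pi)^2+CN^3\pi\sum_{r=0}^2(N\e^2)^r=(1+O(\e))(\mathbb EX)^2\;.
$$
By Chebyshev's inequality, $\mathbb P(X=0)=O(\e)$. When $X>0$, the configuration is explosive before $t$, and \eqref{unb} holds. This completes the proof of the last result.

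\begin{thm}\label{thm:div}
Let $t>0$, and let $\nu_n(t)$ be the terms \eqref{nu} of the Enskog series for the empirical measure.
\begin{itemize}
\item[(a)] For every $N\ge3$ and $\e>0$ there is a nonempty open set of configurations with the following property. The real trajectory has exactly two collisions in $[0,t)$, and \eqref{expo} holds for some $\phi\in C_c^\infty(\R^6)$.
\item[(b)] Under the law \eqref{law}, with probability $1-O(\e)$ as $\e\to0$, there is a bounded continuous $\phi$ for which the sequence $\int\phi\,d\nu_n(t)$ is unbounded.
\end{itemize}
In both statements $\phi$ may depend on the configuration.
\end{thm}

\noindent{\bf Remark 4\ \ } In case (a) the series diverges in the sense of distributions, and it is not Ces\`aro or Abel summable. Since the set is open, discarding a null set of data does not help. Composing the short-time expansions of \cite{PST18} thus amounts to a grouping of the trees which in general cannot be rearranged according to $n$. No such difficulty arises in Theorem \ref{thm:main}, where each particle is used at most once and the histories are finite in number.

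\end{document}
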